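# Pulse Collapse and Pulse Reversal in Excitable Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advective field can drive a pulse in an excitable medium past the end point of its solution branch. Hagberg and Meron asked why the pulse then collapses instead of reversing its direction. We answer this question for the FitzHugh-Nagumo equations with a sufficiently fast activator. We prove that a field which crosses the end point and varies more slowly than an explicit rate always causes collapse, however small and brief the excursion. An abrupt step can cause reversal. For pulses near the end point the two outcomes are separated by a unique step size, given by a quadrature. We also prove that a gradually applied field breaks a large circular wave, and find the angle of the gap.

## I. INTRODUCTION

An electric field can destroy a chemical wave or turn it around. In the Belousov-Zhabotinsky (BZ) reaction, strong fields annihilate pulses and break extended waves [1,2]. The same reaction also shows pulses that reverse their direction [3,4]. The distinction matters in two dimensions, where local annihilation leaves free ends that can curl into spirals.

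Hagberg and Meron [5] related wave breakup to the end points of the pulse branches of a FitzHugh-Nagumo (FHN) model. They derived the dependence of the steady pulse speed on an advective field and demonstrated breakup numerically. Past an end point both the rest state and a counterpropagating pulse remain available, and steady solutions do not tell which is selected. Their simulations always gave collapse, and they left this preference as an open question.

The critical field has been calculated in several models [6–8]. Pulse dynamics in bistable media have been reduced to ordinary differential equations [9]. Rigorous results include the sharp interface limit at fixed inhibitor diffusion [10], well-posedness of the interface equations without inhibitor diffusion when the interfaces have nonzero speed [11], and blocking of FHN waves by heterogeneities [12]. We know of no result that decides between collapse and reversal in an advective field, or that proves breakup by such a field.

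In this paper we do both, for the reaction-diffusion equations themselves and without linearizing the cubic nullcline. The outcome depends on how the field is applied. The back of a pulse moves through medium that the front prepared one pulse duration earlier. In a gradually varying field the front therefore stalls and retreats while the back is still advancing, and the two annihilate. An abrupt field turns both at once, and the back may escape. Our results require a fast activator and do not cover the vicinity of the zero-field failure line of Ref. [5].

In Section II we introduce the model and its interface equations. In Section III we show how interface motions bound the true solutions. Gradual fields are studied in Section IV, abrupt fields in Section V, and circular waves in Section VI. Section VII discusses the scope of the results.

## II. INTERFACE EQUATIONS FOR A PULSE IN A VARYING FIELD

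We study the model of Ref. [5], on the line or in the plane, with a time-dependent field:

$$
u_t=\epsilon^{-1}(u-u^3-v)+\delta^{-1}\nabla^2u,\qquad v_t=u-a_1v-a_0+J(t)v_x+\nabla^2v. \tag{1}
$$

Both $\mu=\epsilon/\delta$ and $\eta=\sqrt{\epsilon\delta}$ will be small, as they are when $\epsilon\to0$ at fixed $\delta$. We take $\eta(x+\int_0^tJ)$ and $\eta y$ as new coordinates, again called $x$ and $y$. They move with the inhibitor. With $j=-\eta J$,

$$
u_t=\epsilon\nabla^2u+j(t)u_x+\epsilon^{-1}f(u,v),\qquad v_t=\eta^2\nabla^2v+g(u,v), \tag{2}
$$

where $f=u-u^3-v$ and $g=u-a_1v-a_0$. The field $j$ is always bounded, and Lipschitz for $t>0$.

The knees of the nullcline $f=0$ are at $\pm(u_k,v_k)$, with $u_k=1/\sqrt3$ and $v_k=2/(3\sqrt3)$. For $|v|<v_k$ there are three roots $u_-<u_m<u_+$. The decreasing profile

$$
Q(\zeta;v)=u_-+\frac{u_+-u_-}{1+\exp[(u_+-u_-)\zeta/\sqrt2]}
$$

solves $Q''+cQ'+f(Q,v)=0$ with $c(v)=-3u_m(v)/\sqrt2$. The speed $c$ is odd, $c'\le-3/\sqrt2$, and $|c|<c_k=\sqrt{3/2}$.

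Let $G_\pm(v)=g(u_\pm(v),v)$. We assume that the medium is excitable:

$$
a_1>0,\qquad G_-(v_0)=0\ \text{ for some } v_0\in(-v_k,0),\qquad G_+(v_k)>0. \tag{3}
$$

Both $G_\pm$ are decreasing, and the rest state is $(u_0,v_0)$ with $u_0=u_-(v_0)$. We write $c_0=c(v_0)$ and $v_1=-v_0$. The symmetry of the cubic gives

$$
G_+(-v)+G_-(v)=-2a_0, \tag{4}
$$

and setting $v=v_0$ shows that $a_0<0$.

Singular perturbation theory [13] describes an excited interval $B(t)<x<F(t)$ by

$$
\dot F=c(V(F,t))-j,\qquad \dot B=-c(V(B,t))-j,\qquad V_t=G_\pm(V), \tag{5}
$$

with $G_+$ inside the interval and $G_-$ outside. We do not assume the validity of Eqs. (5). They serve to construct comparison functions.

Let $P_+(\sigma)$ solve $P_+'=G_+(P_+)$ with $P_+(0)=v_0$. This is the inhibitor level at a point that has been excited for a time $\sigma$, which we call its age. It reaches $v_1$ and $v_k$ at the ages

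$$
A_0=\int_{v_0}^{v_1}\frac{dv}{G_+},\qquad A_k=\int_{v_0}^{v_k}\frac{dv}{G_+}.
$$

The function $h(\sigma)=-c(P_+(\sigma))$ satisfies

$$
h(0)=-c_0,\quad h(A_0)=c_0,\quad h(A_k)=c_k,\quad h'\ge K\equiv\frac{3}{\sqrt2}G_+(v_k). \tag{6}
$$

Define $P(z)=v_0$ for $z\le0$ and $P=P_+$ on $[0,A_0]$, and continue by $P'=G_-(P)$ for $z>A_0$. In a constant field $j_0<c_0$, Eqs. (5) have the right-moving pulse solution

$$
F=st,\qquad B=s(t-A_0),\qquad V=P(t-x/s),\qquad s=c_0-j_0. \tag{7}
$$

Its duration is $A_0$. Its length vanishes at $j_0=c_0$, which is the end point of the branch in this limit [7,8]. The left-moving pulse is the mirror image of (7) with $s=c_0+j_0$, and exists for all $j_0>-c_0$. It is therefore available past the end point. In the original coordinates the two pulses have velocities $\pm c_0/\eta$.

We say that $(u,v)$ is *$\gamma$-close* to a state $(B,F,V)$ if

- $|v-V|\le\gamma$ and $u_-(V)-\gamma\le u\le u_+(V)+\gamma$ everywhere;
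- $u\ge u_+(V)-\gamma$ for $B+\gamma\le x\le F-\gamma$;
- $u\le u_-(V)+\gamma$ for $x\le B-\gamma$ and for $x\ge F+\gamma$.

A statement holds for *prepared pulses* if there is a $\gamma_0>0$ such that it holds whenever $\mu,\eta<\gamma_0$ and the initial data are uniformly continuous and $\gamma_0$-close to (7) at $t=0$. The number $\gamma_0$ may depend on the field and on the other quantities fixed in the statement. A solution *collapses by time $T$* if $u\le-u_k$ everywhere for all $t\ge T$, and $(u,v)\to(u_0,v_0)$ uniformly as $t\to\infty$.

## III. BOUNDS ON SOLUTIONS OF THE FULL EQUATIONS

We need three properties of Eqs. (2). The method combines front-shaped comparison functions [10,14] with coupled upper and lower bounds [12,15]. The solutions considered stay in an invariant rectangle independent of $\epsilon$ and $\eta$. The arguments are unchanged if $u$ also has a bounded, spatially uniform drift in the $y$ direction.

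**(A) The activator follows the inhibitor.** *Fix $\alpha>0$ and a compact set $I\subset(-v_k,v_k)$. For small $\mu$ and $\eta$, at every point with $t\ge\alpha$ and $v\in I$,*

$$
u_-(v)-\alpha\le u\le u_+(v)+\alpha .
$$

*If $u\ge u_k$ within distance $\alpha$ of the point during $[t-\alpha,t]$, then also $u\ge u_+(v)-\alpha$. If $u\le-u_k$ there, then $u\le u_-(v)+\alpha$.*

In the coordinates $\mathbf x/\eta$, the inhibitor solves a heat equation with a bounded source. For $t\ge\alpha/2$ its increments are therefore at most $C(|\Delta\mathbf x|/\eta+|\Delta t|^{1/2})$. Suppose (A) fails at a sequence of points with $\mu,\eta\to0$. Magnify space and time about these points by $1/\epsilon$, in the frame where $u$ has no drift.

Since $\epsilon/\eta=\sqrt\mu\to0$, a subsequence of the magnified $v$ converges to a constant $\bar v\in I$. By parabolic compactness $u$ converges to a bounded solution of $u_t=\nabla^2u+f(u,\bar v)$ defined for all $t\le0$. Comparison with uniform solutions started in the remote past gives $u_-(\bar v)\le u\le u_+(\bar v)$. It gives $u\equiv u_+(\bar v)$ if $u\ge u_k$, and $u\equiv u_-(\bar v)$ if $u\le-u_k$. This contradiction proves (A).

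When an edge stalls we will bound the excited region from outside and inside instead of following it. Consider an outer interval $(B_o,F_o)$ and an inner interval $(B_i,F_i)$ for $0\le t\le T$. Let $V_o$ and $V_i$ be the fields they generate through $V_t=G_\pm(V)$. Both triples start from the state (7). We call them an *enclosure* if the edges are piecewise $C^1$ with speeds bounded away from zero, the fields stay in a compact subset of $(-v_k,v_k)$, and

$$
\begin{aligned}
\dot F_o+j&\ge c(V_i(F_o,t)), & \dot B_o+j&\le-c(V_i(B_o,t)),\\
\dot F_i+j&\le c(V_o(F_i,t)), & \dot B_i+j&\ge-c(V_o(B_i,t)).
\end{aligned} \tag{8}
$$

The outer edges may cross, making that interval empty. The inner interval has positive length up to some time $T_i\le T$ and is discarded afterwards. A solution of (5) with separated edges, nonzero speeds and $V$ away from the knees is an enclosure whose intervals coincide.

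**(B) An enclosure confines the solution.** *Given an enclosure and $\gamma>0$, prepared pulses satisfy on $[0,T]$*

$$
\begin{gathered}
V_i-\gamma\le v\le V_o+\gamma,\qquad u\le u_+(V_i)+\gamma,\\
u\le u_-(V_i)+\gamma\quad\text{if } x\ge F_o+\gamma\ \text{ or }\ x\le B_o-\gamma .
\end{gathered}
$$

*For $t\le T_i$ they also satisfy $u\ge u_-(V_o)-\gamma$, and $u\ge u_+(V_o)-\gamma$ on $[B_i+\gamma,F_i-\gamma]$. These bounds persist if $j$ is changed by at most $\gamma_0$.*

Because the speeds do not vanish, a fixed point spends a time at most $Cl$ within distance $l$ of the edges. Hence $V_i$ and $V_o$ are Lipschitz. Let $m(t)=m_0e^{\Lambda t}$. We choose constants in the order $\kappa\le1$, $\Lambda$, $m_0$, $\alpha$, $\gamma_0$, with $m(T)\ll\gamma$. Suppose that up to some time

$$
V_i-m\le v\le V_o+m. \tag{9}
$$

We first bound $u$. Take a smooth $W(x,t)$ with bounded derivatives and $V_i-3m\le W\le V_i-2m$. Let $\Gamma=F_o+\kappa m$. Since $|c(W(\Gamma,t))-c(V_i(F_o,t))|\le Cm$, Eqs. (8) give

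$$
\dot\Gamma+j\ge c(W(\Gamma,t))+m\qquad\text{if }\kappa\Lambda\ge C+1 .
$$

The spare $m$ absorbs a small change of $j$. For $\bar u=Q((x-\Gamma)/\epsilon;W)$, substitution yields

$$
\epsilon(\bar u_t-\epsilon\bar u_{xx}-j\bar u_x)-f(\bar u,v)=[c(W)-\dot\Gamma-j]\,Q'+(v-W)+O(\epsilon). \tag{10}
$$

The first term on the right is at least $-C|x-\Gamma||Q'|=O(\epsilon)$, and $v-W\ge m_0$. Thus $\bar u$ is a supersolution for small $\epsilon$. It lies above the initial data for small $\gamma_0$, because $u_\pm$ are strictly decreasing. Hence $u\le\bar u$. The mirror-image profile centered at $B_o-\kappa m$ is an upper bound for the same reason.

For a lower bound take $V_o+2m\le W\le V_o+3m$ and

$$
\underline u=Q\Big(\frac{x-F_i+\kappa m}{\epsilon};W\Big)+Q\Big(\frac{B_i+\kappa m-x}{\epsilon};W\Big)-u_+(W).
$$

The two layers are a fixed distance apart, so their interaction adds an exponentially small term to (10). All inequalities reverse, and $u\ge\underline u$ for $t\le T_i$. In particular, $u<-u_k$ more than $2\kappa m$ beyond either outer edge, and $u>u_k$ more than $2\kappa m$ inside the inner interval.

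We now improve (9). Let $0\le\psi\le1$ be smooth in $x$, equal to one on $[B_o-3\kappa m,F_o+3\kappa m]$, and zero outside $[B_o-4\kappa m,F_o+4\kappa m]$. Put $H=\psi G_++(1-\psi)G_-$. By (A),

$$
v_t\le\eta^2\nabla^2v+H(v,x,t)+\alpha\qquad(t\ge\alpha).
$$

Let $Z_t=H(Z,x,t)$, with smooth initial data within $m_0/8$ of $V_o$. The function $\psi$ differs from the indicator of the outer interval only within $4\kappa m$ of an edge, and $H$ decreases in $Z$. Therefore $|Z-V_o|\le m_0/8+C\kappa m$, where $C$ depends only on the enclosure. We fix $\kappa$ so that $C\kappa\le1/8$. The maximum principle gives

$$
v-Z\le\gamma_0+m_0/8+O(\alpha)+T\eta^2\sup|Z_{xx}|\le m_0/4 ,
$$

so $v\le V_o+m/2$. A cutoff inside the inner interval, set to zero after $T_i$, gives $v\ge V_i-m/2$ in the same way. By continuity (9) holds on all of $[0,T]$, and (B) follows.

**(C) A short refractory interval collapses.** *For every $d>0$ there is a $\lambda>0$, depending only on $d$, the kinetics and the field, with the following property. Suppose an enclosure ends at a time $T_1$ with $0<F_o-B_o<\lambda$, with $V_i\ge d$ within distance $d$ of the outer interval, and with $V_o\le v_k-d$ everywhere. Then prepared pulses collapse by time $T_1+d$.*

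Discard the inner interval. Continue the outer edges at constant nonzero velocities, with $\dot B_o+j(T_1)$ and $-\dot F_o-j(T_1)$ both in $[d/4,d/2]$. For a time independent of $\lambda$ we have $V_o\le v_k-d/2$ and $|j-j(T_1)|\le d/2$, and at both edges $V_i\ge d/2$, so that $c(V_i)<-d$. Thus (8) holds. For small $\lambda$ the enclosure extends to $T_1+3\lambda/d$, by which time the edges have crossed. By (B), $u<-u_k$ and $v\ge v_0-\gamma$ everywhere at that time. We take $\gamma$ so small that $v_0-2\gamma>-v_k$.

By (A), $g\ge G_-(v)-\alpha>0$ wherever $v_0-2\gamma\le v\le v_0-\gamma$. Hence $v\ge v_0-\gamma$ at all later times. Then $f(-u_k,v)=-v_k-v<0$, so $u\le-u_k$ persists too.

Finally let $\omega=\exp(-\sqrt{1+|\mathbf x-\mathbf x_0|^2})$ and $E=\int\omega\,[\epsilon(u-u_0)^2+(v-v_0)^2]$. The cross terms cancel in $\dot E$. For $u\le-u_k$ we have $1-u^2-uu_0-u_0^2\le\frac13-u_0^2<0$. Integration by parts gives

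$$
\dot E\le-\int\omega\left[(2u_0^2-\tfrac23-C\epsilon)(u-u_0)^2+(2a_1-C\eta^2)(v-v_0)^2\right]\le-a_1E .
$$

This holds uniformly in $\mathbf x_0$. The gradients are bounded at fixed $\epsilon$ and $\eta$, so the convergence to the rest state is uniform. This proves (C).

## IV. PULSE COLLAPSE IN A GRADUALLY VARYING FIELD

Consider a bounded $C^1$ field with $j(0)=j_0<c_0$ and

$$
|\dot j|\le\rho<\rho_*\equiv\min\left\{\frac{c_0}{A_k},\ \frac{c_k-c_0}{A_k},\ K\right\}. \tag{11}
$$

The field need not be monotone. We set $j=j_0$ for $t<0$.

As long as $j<c_0$ the front advances, $F(t)=\int_0^t(c_0-j)$. Let $\tau(x)$ be the time at which it passes $x$. The age at the back is $A=t-\tau(B)$. The speed the front had at that place is $q=c_0-j(t-A)$. Equations (5) become

$$
\dot B=h(A)-j(t),\qquad \dot A=1-\frac{\dot B}{q}=\frac{c_0-h(A)+j(t)-j(t-A)}{q}. \tag{12}
$$

Initially $h(A)=c_0$, and $|j(t)-j(t-A)|\le\rho A$. The sign of $\dot A$ therefore enforces

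$$
0<c_0-\rho A_k\le h(A)\le c_0+\rho A_k<c_k. \tag{13}
$$

So $A$ stays in an interval $[A_-,A_+]\subset(0,A_k)$, and the inhibitor at the back stays in a compact subset of $(0,v_k)$.

Next, $\ddot B=h'(A)(1-\dot B/q)-\dot j$ is positive whenever $\dot B<(1-\rho/K)q$. Since $\dot B(0)=q(0)$,

$$
\dot B(t)\ge(1-\rho/K)\min_{t'\le t}q(t')>0. \tag{14}
$$

While $j<c_0$ we thus have a solution of (5) to which (B) applies.

Suppose now that $j$ first reaches $c_0$ at $t_*$, with $\dot j(t_*)>0$. The front stalls at $x_*=F(t_*)$. Equations (12)–(14) involve only its earlier motion, so they remain valid after $t_*$ as long as $B<x_*$. *The back cannot turn around.* To show that the front runs into it, we construct an enclosure that avoids the stall.

Choose $\rho_1,r>0$ with $\dot j\ge\rho_1$ for $|t-t_*|\le2r$. For small $p>0$ let $t_1$ be the time just before $t_*$ at which $j=c_0-p$. Put $x_1=F(t_1)$ and $\ell_0=4p/\rho_1$. We take $B_i=B_o=B$ throughout, and $F_i=F_o=F$ until $t_1$. The constants below do not depend on $p$.

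After $t_1$ the inner front obeys

$$
\dot F_i=-S,\qquad S=j(t)+h(\sigma)+2p,\qquad \sigma=t-\tau(F_i). \tag{15}
$$

It satisfies (8), because $c(V_o)=-h(\sigma)$ at its position. Since $\sigma\ge t-t_1$, Eqs. (6) and (11) give

$$
S\ge p+(K-\rho)\sigma. \tag{16}
$$

The inner front therefore retreats. We have $\sigma<A$ until it meets the back, so the meeting occurs at a time $T_c\le t_1+A_+$.

The outer front first moves with velocity $p$ for a time $\ell_0/2$, during which $j\ge c_0-p$. It then moves with velocity $-p$ for an equal time, during which $j\ge c_0+p$. Both stages satisfy (8), since $c(V_i)\le c_0$. Having returned to $x_1$, it follows the inner front with a delay:

$$
F_o(t+\ell(t))=F_i(t),\qquad \ell(t)=\ell_0e^{2C_1(t-t_1)}. \tag{17}
$$

The constant $C_1$ is fixed below, and $\ell=O(p)$.

We verify (8) at time $t+\ell$ with three estimates, in which $S$ and $\sigma$ are evaluated at $t$. First, for $C_1\ell\le1/2$,

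$$
\dot F_o=-\frac{S}{1+2C_1\ell}\ge-S+C_1S\ell .
$$

Second, the point $F_i(t)$ left the inner interval at time $t$ with $V_i=P_+(\sigma)$. Because $G_-(v_0)=0$, the field there decays at a rate no larger than $C\sigma$. With (16) this gives

$$
c(V_i)\le-h(\sigma)+C_2S\ell .
$$

Third, after enlarging $C_2$,

$$
j(t+\ell)\ge j(t)+2p-C_2S\ell .
$$

For $t\le t_*+r$ this holds because $j(t+\ell)-j(t)\ge\rho_1\ell_0=4p$. For later $t$ it holds because $S\ge(K-\rho)r$ and $\rho\ell+2p\le C\ell$. Adding the first and third estimates and using (15),

$$
\dot F_o+j(t+\ell)\ge-h(\sigma)+(C_1-C_2)S\ell .
$$

The choice $C_1=2C_2$ makes the right side at least $c(V_i)$, as required.

We stop at $T_1=T_c-p$, when $F_o-B=O(p)$. No age has exceeded $A_+$, so $V_o\le P_+(A_+)<v_k$. At the back, $V_i\ge P_+(A_-)>0$. To apply (C) we need positivity of $V_i$ on a neighborhood whose size does not depend on $p$.

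Since $A(T_1)\ge A_-$, either $\tau(B(T_1))\le t_1-A_-/2$ or $T_1-t_1\ge A_-/2$. In the second case (16) gives $x_1-F_i(T_1)\ge(K-\rho)A_-^2/8$. In both cases $B(T_1)$ lies at least a fixed distance to the left of $x_*$. By (14) and (16), the edges $F$, $B$ and $F_i$ cross a fixed neighborhood of this point with speeds bounded below independently of $p$. Hence $V_i$ is Lipschitz there uniformly in $p$. The hypotheses of (C) then hold with a fixed $d\le A_k-A_+$, once $p$ is small. We have proved the following.

**Result 1.** *Let the field satisfy (11).*

*(a) If $j<c_0$ on $[0,T]$, then Eqs. (5) have a solution on $[0,T]$ with $B<F$ and $\dot B,\dot F>0$. For any $\gamma>0$, prepared pulses stay $\gamma$-close to it.*

*(b) If $j$ first reaches $c_0$ at $t_*$, with $\dot j(t_*)>0$, then prepared pulses collapse by time $t_*+A_k$.*

Neither the height nor the duration of the excursion above $c_0$ enters the conclusion. Reversal does not occur, although the reversed pulse exists.

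For the kinetics of Ref. [5], $a_1=1.25$ and $a_0=-0.2$, condition (3) holds with $v_0\approx-0.371$, $c_0\approx1.03$ and $K\approx0.63$. Simpson's rule gives $A_0\approx0.73$ and $A_k\approx0.76$, so $\rho_*\approx0.25$. A linear ramp from zero therefore causes collapse if it takes six or more pulse durations to reach the end point.

## V. PULSE REVERSAL BY AN ABRUPT FIELD

Now let the field jump at $t=0$ from $j_0=c_0-s$ to a constant $j>c_0$. We solve (5) until the edges meet or $V$ reaches $v_k$. Since $V\ge v_0$, we have $\dot F\le c_0-j<0$. The back moves into the undisturbed tail, where $V\le v_1$, so also $\dot B\le c_0-j<0$. Both edges turn at once. The question is whether $B$ leaves the refractory zone $V>0$ before $F$ catches it.

Use the phase $z=t-x/s$ of the original pulse, and let $z_*>A_0$ be the point in the tail where $P(z_*)=0$. The edge $B$ sees $V=P(z)$. The edge $F$ sees $V\ge P(z)$, because points to its left have been excited whenever they would have been in the undisturbed pulse. With $w=j+s$, the phases of the edges obey

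$$
s\dot z_B=w+c(P(z_B)),\qquad s\dot z_F\ge w-c(P(z_F)), \tag{18}
$$

starting from $z_B=A_0$ and $z_F=0$. We compare their travel times to $z_*$ through

$$
\Phi(w)=\int_0^{z_*}\frac{dz}{w-c(P)}-\int_{A_0}^{z_*}\frac{dz}{w+c(P)},\qquad w>c_0. \tag{19}
$$

Changing the variable to $v$, and folding the range $v<0$ onto $v>0$ by means of (4), we obtain

$$
\Phi(w)=\int_0^{v_1}\left(\frac1{G_+}+\frac1{|G_-|}\right)\frac{dv}{w+|c|}-\int_0^{v_1}\frac{2|a_0|}{|G_-|\,(|G_-|+2|a_0|)}\,\frac{dv}{w-|c|}. \tag{20}
$$

The ratio $w/(w+|c|)$ increases with $w$ and the ratio $w/(w-|c|)$ decreases. Hence $w\Phi(w)$ is strictly increasing. It tends to $-\infty$ as $w\downarrow c_0$, where the second integral diverges logarithmically. By (19) it tends to $A_0$ as $w\to\infty$. So $\Phi$ has exactly one zero, $w_r>c_0$.

Suppose first that $w<w_r$. By (18) the edges meet before $z_B$ reaches $z_*$, at a point where $V>0$, provided that $V$ stays below the knee. On $[A_0,z_*]$ we have $w+c(P)\ge s+(z-A_0)/C$. The elapsed time is therefore $O(s\ln(1/s))$, uniformly in $j>c_0$. Thus $V\le v_1+O(s\ln(1/s))<v_k$ for $s$ below some $s_0$ that depends only on the kinetics. Applying (C) shortly before the meeting gives collapse.

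Suppose next that $j\ge w_1>w_r$ and that $\nu=s/j$ is small. Label points by $\xi=-x/s$. Let $t_F(\xi)$ and $t_B(\xi)$ be the times at which the edges pass, and $V_F$, $V_B$ the inhibitor values at those times. Then

$$
\frac{dt_F}{d\xi}=\frac{\nu}{1-c(V_F)/j},\qquad \frac{dt_B}{d\xi}=\frac{\nu}{1+c(V_B)/j},\qquad t_F(0)=t_B(A_0)=0. \tag{21}
$$

Both denominators are at least $1-c_0/w_1$. For $\xi\le z_*+1$ the times are $O(\nu)$, so $V_F$ and $V_B$ equal $P(\xi)+O(\nu)$ and lie below the knee. On $[A_0,z_*+1]$ the duration of excitation $D=t_F-t_B$ satisfies

$$
\frac D\nu=j\left[\int_0^\xi\frac{dz}{j-c(P)}-\int_{A_0}^\xi\frac{dz}{j+c(P)}\right]+O(\nu).
$$

The derivative of the bracket has the sign of $c(P(\xi))$, so its minimum is $\Phi(j)$, attained at $z_*$. Hence $D/\nu\ge w_1\Phi(w_1)-O(\nu)>0$, and the edges do not meet in this range.

For $\xi>z_*+1$, the value $V_B=P(\xi+t_B)$ is negative and decreases to $v_0$. The value $V_F$ results from $V_B$ by evolving with $G_+$ for a time $D$. By (21) and the oddness of $c$, the sign of $dD/d\xi$ is that of $-(V_F+V_B)$. So $D$ increases when it is small, and cannot vanish. When $V_F\ge v_1$, both $D$ and $V_B$ decrease, and so does $V_F$. The knee is therefore never reached.

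As $\xi\to\infty$ the equation for $D$ converges uniformly to

$$
\frac{dD}{d\xi}=\frac{s}{j+h(D)}-\frac{s}{j+c_0},
$$

whose right side has the sign of $A_0-D$. Thus $D\to A_0$, both velocities tend to $-(j+c_0)$, and the solution of (5) approaches the left-moving pulse. Property (B) transfers this behavior to Eqs. (2).

**Result 2.** *Let $w_r$ be the unique zero of (20), and let the field jump from $j_0=c_0-s$ to $j>c_0$.*

*(a) If $s<s_0$ and $j-j_0<w_r-c_0$, prepared pulses collapse.*

*(b) For each $w_1>w_r$ there is a $\nu_0>0$ such that the pulse reverses whenever $j\ge w_1$ and $s/j<\nu_0$. That is, for each $\gamma>0$ there is a $T_0$ such that, for any $T>T_0$, prepared pulses are $\gamma$-close to a translate of the left-moving pulse at every time in $[T_0,T]$.*

As $s\to0$ these two cases cover every $j>c_0$ except $w_r$, so the threshold is sharp. Part (b) also shows that a large enough step reverses any pulse (7), including the field-free one.

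A window of collapse always exists. By (20) it is due to the asymmetry $a_0\ne0$, which every excitable medium (3) has. Its width depends strongly on the kinetics. In the weakly excitable limit $v_0\to0$ we have $G_+\to2$ and $|G_-|\simeq(a_1+\frac12)(v+v_1)$ on $[0,v_1]$. Equation (19) then gives

$$
w_r\to\frac{3\sqrt2\,(1-\ln2)}{a_1+1/2},
$$

while $c_0\to0$. Reversal then needs a field many times the critical one. For $a_1=1.25$ and $a_0=-0.2$, a rough quadrature of (20) gives a width $w_r-c_0$ of order only $10^{-9}$. For those kinetics, in the limit studied here, it is the gradual application of the field that accounts for collapse.

## VI. BREAKUP OF A CIRCULAR WAVE

On a large circular wave only the normal component of the field should matter [5]. We now justify this picture and combine it with Result 1.

Fix $\delta$. Let the initial state be a ring, obtained from (7) with $j_0=0$ by replacing $x$ with $|\mathbf x|-R$. Let the field be $C^1$, with $j(0)=0$, with $0<\dot j\le\rho<\rho_*$ on $(0,T_m)$, and with $j=j_m>c_0$ afterwards. At polar angle $\varphi$ its normal component is $j(t)\cos\varphi$. This component satisfies (11). It crosses $c_0$ with positive slope if $|\varphi|<\varphi_*$, and stays below $c_0$ if $|\varphi|>\varphi_*$, where

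$$
\varphi_*=\arccos(c_0/j_m). \tag{22}
$$

Fix $T\ge T_m+A_k$ and a small $\beta>0$. Result 1 applies to the planar problem at each angle with $\big||\varphi|-\varphi_*\big|\ge\beta$. These angles form a compact set. Since (B) tolerates small changes of the field, and the decay argument in (C) uses only a bound on it, a single $\gamma_0$ serves for all of them.

It remains to show that distant parts of the ring do not interfere. Take two solutions of (2) whose data agree on a square $|x_1|,|x_2|\le L$ of any orientation. Since $f_u\le1$, the absolute differences $d_u$ and $d_v$ satisfy, in the weak sense,

$$
\partial_td_u\le\epsilon\nabla^2d_u+j\,\partial_xd_u+\epsilon^{-1}(d_u+d_v),\qquad \partial_td_v\le\epsilon\delta\nabla^2d_v+d_u .
$$

This system is cooperative. For $\epsilon\le1$, substitution and comparison give

$$
d_u,\ d_v\le C\sum_{n=1,2}\sum_\pm\exp\frac{\pm x_n-L+C_0t}{\epsilon},\qquad C_0=3+\delta+j_m. \tag{23}
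$$

At time $T$ the differences are $O(e^{-1/\epsilon})$ at points more than $C_0T+1$ inside the square.

Center the square on the ring at angle $\varphi$, with one axis along the normal. Extend the data from the square to the plane by nearest-point projection. If first $L$ and then $R$ are large, and the data are close enough to the ring, the extension is $\gamma_0$-close to a planar pulse. Result 1 and (23) then determine the solution at time $T$ on the ray through the center of the square, up to a distance $L-C_0T-1$ from the ring.

Around points farther from the ring, the data are near the rest state on a square of half-side $C_0T+1$. Their extension keeps $u\le-u_k$ by the invariance argument in (C), since $v$ drops by at most $O(\alpha)$ before (A) applies. Equation (23) again transfers this bound.

**Result 3.** *For the field above and any $T\ge T_m+A_k$ and $\beta>0$, let $R$ be large enough, $\epsilon$ small enough, and the initial data close enough to the ring. Then at time $T$ we have $u<0$ throughout the sector $|\varphi|\le\varphi_*-\beta$, while every ray with $|\varphi|\ge\varphi_*+\beta$ contains excited points with $u>u_k$.*

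The wave is broken, and the half-angle of the gap tends to (22).

## VII. CONCLUSION

We have determined what happens to a pulse driven past the end point of its branch, for both gradual and abrupt fields. The preference for collapse has two sources. In a gradual field the back keeps advancing after the front has turned, as Eq. (14) shows. After a small step both edges turn, but the asymmetry of the kinetics lets the front catch the back, as Eq. (20) shows. A sufficiently large step reverses the pulse. This suggests that reversal in the BZ reaction, which has been seen on switching the polarity of the field [4], should give way to annihilation when the same field is reached slowly. We have not analyzed BZ kinetics.

In all three results the field is fixed before $\mu$ and $\eta$ are taken small, and we have not estimated how small they must be. The results therefore do not cover the simulations of Ref. [5] near the zero-field failure line, where inhibitor diffusion matters and the critical field is weak. Collapse is proved to be permanent, whereas the reversed pulse is followed for arbitrarily long but finite times. The outcome for fields of intermediate rate, and for collapse induced by curvature, remains open.
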